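\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\Gam}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\ol}{\overline}
\newcommand{\pl}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}

\begin{document}

\title[Non-uniqueness without Fattening]{Non-uniqueness without Fattening for\\ Nonlocal and Non-monotone Geometric Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

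\keywords{Nonlocal Front Propagation, Dislocation Dynamics, Mean Curvature, Non-uniqueness, Fattening, Viscosity Solution}

\begin{abstract}
We study fronts driven by their mean curvature and by a nonlocal force which destroys the inclusion principle, as in dislocation dynamics with line tension. Such motions are unique for a short time, and the known obstruction to uniqueness for long times is fattening. We prove that it is not the only one. In every dimension $N\ge2$, for every smooth integrable kernel which is negative at the origin and every smooth initial front, there is a smooth applied stress for which no weak solution fattens and yet there is a continuum of solutions. We also prove that a solution is unique for as long as its front is a Lipschitz hypersurface of space-time, which allows changes of topology. In the planar counterexample this condition fails at two points only.
\end{abstract}

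\maketitle

\section{Introduction}

This paper is about the motion of a compact hypersurface $\Gam_t=\pl\Om_t\subset\R^N$, $N\ge 2$, under the law
\begin{equation}\label{law}
V=-H+c_0*\ind_{\Om_t}(x)+c_1(x,t)\quad\text{on }\Gam_t .
\end{equation}
Here $V$ is the outward normal velocity and $H$ is the mean curvature, positive on spheres. The kernel $c_0$ describes the action of the front on itself, and $c_1$ is an applied stress.

The level set approach \cite{CGG,ES} represents $\Gam_t$ as the zero set of a function $u(\cdot,t)$, and so continues the motion past its singularities. When $c_0\ge0$ there is an inclusion principle and the usual theory can be adapted \cite{Sl}. The kernels of interest take negative values. This is the case in dislocation dynamics \cite{AHLM}, where $N=2$, the curvature is the line tension and the Fourier transform of $c_0$ is nonpositive. It is also the case for the volume-dependent velocities of \cite{CHL}, which correspond to a negative constant kernel.

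Global weak solutions of such non-monotone problems were constructed in \cite{GGI,SS,BCLM1,BCLM3}. In these solutions $\ind_{\Om_t}$ is replaced by a function $\chi$ which may take any value in $[0,1]$ on $\{u=0\}$. A weak solution is called \emph{classical} if $\{u=0\}$ has measure zero, that is, if the front does not \emph{fatten}. A classical solution satisfies the level set equation of \eqref{law} without any relaxation.

Much less is known about uniqueness. Without curvature, it holds for all times when the velocity is positive \cite{ACM,BL,BCLM1,BCLM2}. It fails in an example of \cite{BCLM1}, in which the front fattens. With curvature, results for graphs and for short times are due to Forcadel \cite{F} and to Forcadel and Monteillet \cite{FM}. Barles, Ley and Mitake \cite{BLM} proved short time uniqueness for a large class of equations and for Lipschitz initial fronts. They explain the restriction on time by the fattening examples of Bellettini and Paolini \cite{BP}. More recent results for flows without comparison principle hold up to the first singularity \cite{La,JN}, or past the disappearance of a circle \cite{FHMM}. For the mean curvature flow itself, uniqueness is now known through all cylindrical singularities \cite{HW,CHH,BaLa}.

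For a local law, a front which does not fatten is the only evolution of its initial position. This leaves a basic question about \eqref{law}: \emph{is fattening the only obstruction to uniqueness?} The answer does not follow from the local theory, because two solutions create two different forces, and each front may be the unique evolution under its own force.

Our main result, Theorem \ref{main}, is that the answer is negative. Let $c_0$ be a smooth kernel with $c_0(0)<0$ and integrable positive part. For any smooth initial front we construct $c_1\in C^\infty$ such that \emph{every weak solution is classical and there is a continuum of them}. All these fronts shrink strictly, so each is the graph of a continuous arrival time. The result applies to the Peierls--Nabarro kernel. As far as we know, it is the first example of two classical solutions with the same data.

Our second result, Theorem \ref{unique}, gives a condition that does imply uniqueness. If the front of one solution is a Lipschitz hypersurface of \emph{space-time}, there is no other weak solution. No restriction is placed on the time or on the sign of the velocity. The condition in \cite{BLM} is transversality to a vector field in space. Allowing the field to have a time component lets the front change its topology, for instance in a collision at nonzero speed (Corollary \ref{collision}). The two theorems fit closely. In the counterexample the condition fails only on one $(N-2)$-sphere at one instant, hence at two points when $N=2$.

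Let us explain the mechanism of the counterexample. At a certain time, which we call $0$, two sheets of the front meet. Near the edge of the contact set they enclose a very thin layer with infinitely many necks, accumulating at that edge. Curvature makes the rim of the layer retract, removing volume at a constant rate. We arrange that the rim would reach the $k$-th neck at time $a_k=q^k$, where $q$ is small.

Meanwhile each neck closes slowly. If the $k$-th neck closes before the rim arrives, a new rim starts from it with a lead of $y_ka_k$. More volume has then been removed, and since $c_0(0)<0$ this slows down the closing of the next neck. We choose the shape of the necks so that, to leading order,
\begin{equation}\label{map}
y_{k}=\max\Big\{0,\frac{1-3y_{k+1}}{2-3y_{k+1}}\Big\}.
\end{equation}
This map exchanges $0$ and $1/2$. So either the even necks close or the odd ones do. Since there is no first neck, the data do not decide between the two. Every neck that closes does so at nonzero speed, and this prevents fattening.

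Several tools are adapted from earlier work. Time translations as barriers appear in \cite[Theorem 4.3]{BSS}, and opposite time translations in different regions in \cite{HW}. Lemma \ref{distance} combines the deformation by a vector field used in \cite{BLM} with an offset of variable size, as in Caffarelli's sup-convolutions \cite{Ca} and Ilmanen's localized avoidance principle \cite[Appendix C]{CCMS}. Our barriers for the rim are modelled on the grim reaper.

\medskip
Section 2 collects comparison results for local equations, and Section 3 proves the uniqueness theorem. In Section 4 we state the main theorem and construct the data. Section 5 contains the estimates behind \eqref{map}, and Section 6 completes the proof. Applications are in Section 7. The lemmas of Section 2 are proved in the Appendix.

\medskip
\noindent{\bf Notations.}
Points of space-time are written $X=(x,t)$, and $A_t=\{x\mid(x,t)\in A\}$. The symbols $D$ and $D^2$ denote derivatives in space. We write $|A|$ for Lebesgue measure and $\cH^k$ for Hausdorff measure. For a unit vector $\nu$ we set $\Pi_\nu=I-\nu\otimes\nu$. Norms $\|c(t)\|$ without a subscript are supremum norms in $x$.

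\section{Comparison of Fronts for Local Equations}

Let $U\subset\R^N$ be a nonempty bounded open set with smooth boundary. Fix a Lipschitz function $u_0\ge-1$, equal to $-1$ outside a ball, with $\{u_0>0\}=U$ and $\{u_0=0\}=\pl U$. A \emph{force} is a bounded measurable function $c(x,t)$ which is Lipschitz in $x$, uniformly in $t$. Consider
\begin{equation}\label{local}
u_t=\Big(\Div\frac{Du}{|Du|}+c(x,t)\Big)|Du|\quad\text{in }\R^N\times(0,T),\qquad u(\cdot,0)=u_0,
\end{equation}
and put
\[
E^+=\{u\ge0\},\qquad E^-=\{u\le0\},\qquad \Gam=E^+\cap E^- .
\]
We use the following standard facts; see \cite{N,Bo,B,BCLM3,BLM}. Constants depend only on $u_0$, $T$ and the bounds on the forces.
\begin{itemize}
\item[(P1)] Problem \eqref{local} has a unique $L^1$-viscosity solution. It is Lipschitz in $x$ and $\frac12$-H\"older in $t$, and it equals $-1$ outside a ball determined by $u_0$, $T$ and $\sup c$. The sets $E^\pm$ depend on $u_0$ only through $U$.
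\item[(P2)] If $u'$ is the solution with force $c'$, then $\|(u-u')(t)\|\le C\int_0^t\|c-c'\|\,ds$.
\item[(P3)] If forces $c_j$ have uniform bounds and $\int_0^tc_j\,ds\to\int_0^tc\,ds$ locally uniformly, then the solutions converge uniformly.
\item[(P4)] If $x\in E^\pm_t$ and $s<t$, then $\dist(x,E^\pm_s)\le C\sqrt{t-s}$.
\end{itemize}
Property (P4) follows by comparison with shrinking balls. It shows that the sets $E^\pm$ cannot cross a barrier without touching it first, and we use it in this way without comment. Since $-u$ solves the equation with force $-c$, each statement about $E^+$ has a counterpart for $E^-$.

In the next two lemmas, $X_0=(x_0,t_0)$ with $t_0>0$. The functions $\psi$ and $e$ are Lipschitz near $X_0$, and their first and second space derivatives are continuous.

\begin{lem}[Contact with a Barrier]\label{contact}
Suppose that the restriction of $\psi$ to $E^+\cap\{t\le t_0\}$ has a local maximum at $X_0\in E^+$. Then, for some unit vector $\nu$ with $D\psi(X_0)=|D\psi(X_0)|\nu$,
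\[
\esslimsup_{X\to X_0}\big(\psi_t+c|D\psi|\big)\ge\tr\big(\Pi_\nu D^2\psi(X_0)\big).
\]
\end{lem}

Thus $E^+$ cannot make a first contact from inside with a region whose boundary satisfies $V>c-H$ with a positive margin. Likewise $E^-$ cannot make a first contact from outside with a region satisfying $V<c-H$ with a positive margin.

\begin{lem}[Distance between Fronts]\label{distance}
Let $u$ and $u'$ solve the equation in \eqref{local} with forces $c$ and $c'$, and let $v\in C^2(\R^N;\R^N)$. Suppose that
\[
\dist\big(x+v(x),\{u(\cdot,t)\le0\}\big)\ge e(x,t)
\]
at all points of $\{u'\ge0\}\cap\{t\le t_0\}$ near $X_0$, with equality at $X_0\in\{u'\ge0\}$. Suppose also that $e>0$ and $|Dv|+|De|\le\frac12$ at $X_0$. Then
\[
\esslimsup_{X\to X_0}\,(e_t+c'-c)\ge-C\mathcal R(X_0),
\]
where
\[
\mathcal R=\frac{|Dv|^2+|De|^2}{e}+|D^2v|+|D^2e|+|v|+e
\]
and $C$ depends only on $N$ and the bounds on the forces.
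\end{lem}

\begin{lem}[Continuity of the Phases]\label{phases}
The indicator functions of $\{u(\cdot,t)>0\}$ and of $\{u(\cdot,t)\ge0\}$ are continuous in $t$ with values in $L^1(\R^N)$. In particular, if $|\Gam|=0$, then $|\Gam_t|=0$ for every $t$.
\end{lem}

\section{Uniqueness of Solutions with Lipschitz Fronts}

The level set equation of \eqref{law} is
\begin{equation}\label{nonlocal}
u_t=\Big(\Div\frac{Du}{|Du|}+c_0*\ind_{\{u(\cdot,t)\ge0\}}+c_1\Big)|Du|,\qquad u(\cdot,0)=u_0 .
\end{equation}
From now on we assume:
\begin{itemize}
\item[(H1)] $c_0\in C^\infty(\R^N)$ is bounded together with each of its derivatives, and $\max\{c_0,0\}\in L^1(\R^N)$.
\item[(H2)] $c_1$, $Dc_1$, $D^2c_1$ are bounded and continuous, and $c_1$ is Lipschitz in $t$.
\end{itemize}

\begin{defn}[Weak and Classical Solutions, \cite{BCLM1,BLM}]
A \emph{weak solution} of \eqref{nonlocal} is a pair $(u,\chi)$ such that $u$ solves \eqref{local} with $c=c_0*\chi+c_1$ and
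\[
\ind_{\{u>0\}}\le\chi\le\ind_{\{u\ge0\}}\quad\text{a.e.}
\]
It is \emph{classical} if $|\Gam|=0$.
\end{defn}

By (H1) and (P1), all weak solutions equal $-1$ outside a fixed ball, and their forces have uniform bounds. By Lemma \ref{phases}, the force of a classical solution is continuous, so that $u$ is an ordinary viscosity solution of \eqref{nonlocal}.

\begin{rem}\label{approx}
We recall how weak solutions are obtained. Let $\theta_j(r)=\min\{1,\max\{0,jr\}\}$ and let $r_j$ be a force. By (P2) and the contraction principle, \eqref{local} with
\[
c=c_0*\theta_j(u)+c_1+r_j
\]
has a unique solution $u_j$. It depends continuously on $r_j\in L^1(0,T;L^\infty)$ as long as $r_j$ has uniform bounds. If $r_j\to0$ in this space with uniform bounds, then along a subsequence $u_j\to u$ uniformly and $\theta_j(u_j)\to\chi$ weakly-$*$. By (P3), $(u,\chi)$ is a weak solution. In the same way, weak solutions for stresses converging uniformly to $c_1$, with uniform bounds, have a subsequence converging to a weak solution for $c_1$.
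\end{rem}

\begin{thm}[Uniqueness for Lipschitz Fronts]\label{unique}
Let $(u,\chi)$ be a weak solution of \eqref{nonlocal} on $[0,T]$. Suppose that near each point of $\Gam\cap\{0<t<T\}$, after a rotation of $\R^{N+1}$, the set $\Gam$ is a Lipschitz graph with $u>0$ on one side and $u<0$ on the other. Then $(u,\chi)$ is the only weak solution.
\end{thm}

\begin{proof}
Let $(u',\chi')$ be a weak solution, and let $c$, $c'$ be the two forces. Let $t_0$ be the largest time such that $c=c'$ a.e.\ up to $t_0$. The short time uniqueness theorem of \cite{BLM} gives $t_0>0$. Suppose that $t_0<T$.

Let $d$ be the signed Euclidean distance to $\Gam$ in $\R^{N+1}$, positive in $\{u>0\}$. By Lemma \ref{phases}, $\cH^N(\Gam\cap\{t=t_0\})=0$. Since $\Gam$ is Lipschitz, there is a function $\omega$ with $\omega(\theta)\to0$ as $\theta\to0$ such that
\begin{equation}\label{tube}
\big|\{|d|\le\lambda\}\cap\{t_0\le t\le t_0+\theta\}\big|\le\omega(\theta)\lambda
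\quad\text{for small }\lambda>0 .
\end{equation}

\smallskip\noindent{\it 1. Two transversal fields.}
At each point of $\Gam$ with $t=t_0$, consider the vectors $\zeta\in\R^{N+1}$ such that $\zeta\cdot\nabla d$ has a positive lower bound a.e.\ near that point. They form a nonempty open convex cone, which therefore contains a vector with time component $1$ or $-1$. A partition of unity gives bounded open sets $O_\pm$ covering $\Gam_{t_0}$, smooth fields $v_\pm$ and $\eta>0$ such that
\begin{equation}\label{transv}
(v_\pm(x),\pm1)\cdot\nabla d\ge2\eta\quad\text{a.e.\ near }(\ol O_\pm\cap\Gam_{t_0})\times\{t_0\}.
\end{equation}
Let $C_0\ge|v_\pm|$. The compact sets $K_\pm=\pl O_\pm\cap\Gam_{t_0}\subset O_\mp$ are disjoint. Where both inequalities \eqref{transv} hold, $v_0=v_++v_-$ satisfies $(v_0,0)\cdot\nabla d\ge4\eta$. We add a large multiple of $v_0$ to $v_\pm$ near $K_\pm$, using cut-off functions with disjoint supports in $O_\mp$. Then \eqref{transv} still holds, and
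\begin{equation}\label{steep}
(v_\pm,\pm1)\cdot\nabla d\ge C_0+2+2\eta\quad\text{and}\quad|v_\mp|\le C_0\quad\text{near }K_\pm\times\{t_0\}.
\end{equation}

\smallskip\noindent{\it 2. Comparison.}
Fix a large $K$ and then a small $\theta$. Take $t_1\in(t_0,t_0+\theta]$ so close to $t_0$ that
\[
\del=\frac8\eta\int_{t_0}^{t_1}\|c-c'\|\,dt>0
\]
is small. Put
\[
e_\pm(t)=\frac{\eta\del}2-K\del(t-t_0)-\int_{t_0}^t\|c'(s)-c(s\pm\del)\|\,ds .
\]
The functions $\chi(x,s)$ and $\chi(x,s\pm\del)$ can differ only where $|d|\le\del$. So \eqref{tube} and (H2) give $e_\pm\ge\eta\del/4$ on $[t_0,t_1]$ if $\theta$ is small. We claim that
\begin{equation}\label{twochart}
\dist\big(x+\del v_\pm(x),E^-_{t\pm\del}\big)>e_\pm(t)
\quad\text{if }x\in\ol O_\pm,\ u'(x,t)\ge0,\ t_0\le t\le t_1 .
\end{equation}
By (P4), such a point $x$ is either close to $\Gam_{t_0}$ or well inside $E^+_{t_0}$, and in the second case there is nothing to prove. At $t=t_0$ we have $u=u'$, and \eqref{twochart} follows from \eqref{transv}.

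Consider a first point $(x,t)$ of equality, say for the sign $+$. If $x\in\pl O_+$, then $x$ is near $K_+$ and lies in $O_-$. The inequality for the sign $-$ gives $d(x,t)\ge-(C_0+1)\del$. By \eqref{steep}, $d(x+\del v_+(x),t+\del)\ge\eta\del>e_+$, a contradiction. If $x\in O_+$, apply Lemma \ref{distance} to $u(\cdot,\cdot+\del)$ and $u'$, with $v=\del v_+$. Here $\mathcal R\le C\del$ with $C$ independent of $K$, while
\[
\pl_te_++c'-c(\cdot,\cdot+\del)\le-K\del .
\]
This is a contradiction for large $K$, and \eqref{twochart} is proved.

\smallskip\noindent{\it 3. Conclusion.}
By \eqref{twochart}, $d\ge-C\del$ on $\{u'\ge0\}$ for $t_0\le t\le t_1$. Exchanging the phases, $d\le C\del$ on $\{u'\le0\}$. Hence $\chi=\chi'$ where $|d|>C\del$, and \eqref{tube} gives
\[
\frac{\eta\del}8=\int_{t_0}^{t_1}\|c-c'\|\,dt\le C\omega(\theta)\del .
\]
This is impossible for small $\theta$. Thus $c=c'$ and $u=u'$. Finally $\chi=\chi'$ a.e., because $|\Gam|=0$.
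\end{proof}

\section{Non-uniqueness of Classical Solutions}

We now state the main result.

\begin{thm}[Non-uniqueness without Fattening]\label{main}
Let $N\ge2$, and let $c_0$ satisfy {\rm(H1)} and $c_0(0)<0$. For every nonempty bounded open set $U$ with smooth boundary there are $T>1$ and $c_1\in C^\infty(\R^N\times[0,T])$, bounded together with each of its derivatives, such that the following holds for \eqref{nonlocal}.
\begin{itemize}
\item[(i)] All weak solutions coincide on $[0,1]$, and their front is smooth for $t<1$.
\item[(ii)] Every weak solution is classical. Moreover, $|\Gam_t|=0$ for every $t$, and
\[
\{u(\cdot,t')\ge0\}\subset\{u(\cdot,t)>0\}\quad\text{for }t<t' .
\]
The front is the graph $t=\mathcal T(x)$ of a continuous function, which is locally Lipschitz outside an $(N-2)$-dimensional sphere $\Sigma\subset\Gam_1$.
\item[(iii)] For every $T'\in(1,T]$ there is a continuum of weak solutions whose fronts on $[0,T']$ are pairwise different.
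\end{itemize}
\end{thm}

In the proof, which occupies Sections 4--6, we shift time by $-1$. \emph{The initial time is thus $-1$, the critical time is $0$, and $T$ denotes a small positive final time.}

We choose a small number $q$, put $\ep=q^4$, choose a small $r_0\le\ep$, and choose $T$ last. The letter $C$ denotes constants depending only on $N$ and $c_0$. The letter $K$ and the symbols $O(\cdot)$, $o(\cdot)$ may also depend on $q$, $r_0$ and the data constructed below. They never depend on $T$ or on the solution.

\subsection{The thin layer}
We may assume $0\in U$. Write $x=(x',y)\in\R^{N-1}\times\R$ and $\rho=|x'|$, and set
\begin{gather*}
Q=\{\rho\le3r_0,\ |y|\le r_0\},\qquad\Sigma=\{\rho=r_0,\ y=0\},\\
P=\pi\cH^{N-2}(\Sigma),\qquad\Theta=|c_0(0)|P .
\end{gather*}
Define $m(\rho)=0$ for $\rho\le r_0$, and
\[
m(\rho)=q^{\,z-\frac1{2\pi}\sin2\pi z},\qquad z=\frac1{\rho-r_0},\qquad\text{for }\rho>r_0 .
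\]
This function is smooth, and strictly increasing for $\rho\ge r_0$. We have
\begin{equation}\label{mprime}
m'=m\,z^2(1-\cos2\pi z)\log\frac1q,\qquad|m^{(j)}|\le K_jz^{2j}m .
\end{equation}
The \emph{$k$-th neck} is located at $\rho_k=r_0+1/k$, where $m'=0$ and $m=a_k:=q^k$. By \eqref{mprime}, as $\rho\downarrow r_0$,
\begin{equation}\label{dichotomy}
\text{either}\quad m'\ge zm,\quad\text{or}\quad m=(1+o(1))a_k\ \text{ for some }k .
\end{equation}

Choose a smooth radial function $s_0(x')\ge0$, positive exactly for $\rho<r_0$, with $2\int s_0\,dx'=P$. The half-width of the layer is
\begin{gather*}
w(x',t)=w_0-ts-t^3,\\
w_0=\frac\pi2m'+\frac{q\Theta}3m^2,\qquad s=m'+\frac{2q\Theta}3m+s_0 .
\end{gather*}
For $t<0$ we have $w>0$ and $w_t<0$. At $t=0$ the layer collapses on the disc $\rho\le r_0$. The derivatives of $w_0$ on $Q$ tend to zero faster than any power of $r_0$.

\subsection{The applied stress}
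Choose $t_*>0$ and a smooth family of cooriented immersions $Y_t:\pl U\to\R^N$, $-1\le t\le t_*$, with these properties.
\begin{itemize}
\item[(a)] $Y_{-1}$ is the inclusion. For $t<0$, $Y_t$ is an embedding with $V<0$.
\item[(b)] For $|t|\le t_*$, the part of $Y_t$ in $Q$ consists of the two sheets $y=\pm w(x',t)$, with outward normals pointing up and down respectively. The remaining part is embedded and has $V<0$.
\end{itemize}
Such a family is elementary to construct. Start with the inner parallel sets of $U$. A diffeomorphism with compact support in $U$ carries a small cylinder traversing a cap of the last of them onto a neighborhood of $Q$. Applying it, we get a shrinking family which ends with a domain equal to $\{|y|<r_0/2\}$ near $Q$. Then push these two faces towards each other, while the rest of the boundary moves slowly inward. This can be done as in (b) because $w_0$ and $s$ are positive near $\rho=3r_0$.

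The function $V+H$ on $Y_t$ extends to a smooth compactly supported function $\bar c(x,t)$. Indeed, on both sheets it equals the same function of $(x',t)$, namely
\begin{equation}\label{cbar}
\frac{w_t}{\sqrt{1+|Dw|^2}}-\Div\frac{Dw}{\sqrt{1+|Dw|^2}} .
\end{equation}
We take this expression as the definition of $\bar c$ near the collapsed disc for $|t|$ small. Elsewhere $Y_t$ is embedded, and we use a partition of unity.

Let $\bar\chi(\cdot,t)$ be the signed indicator function of $Y_t$. For $t<0$ it is the indicator function of the enclosed domain. For $t\ge0$ it is defined in the same way, except that it equals $-1$ on the set $\{|y|<-w\}\cap Q$, where the sheets have crossed. The function $c_0*\bar\chi$ is smooth, since its time derivative is the integral of $c_0(x-\cdot)V$ over $Y_t$. We define
\[
c_1=\bar c-c_0*\bar\chi .
\]

\section{Estimates on the Fronts}

We shall also need small perturbations of $c_1$. Throughout this section, $(u,\chi)$ is any weak solution for the stress $c_1+\Theta p(t)$, where
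\[
p=0\qquad\text{or}\qquad p=p_n:=\max\{0,\min\{t,2a_n-t\}\}.
\]
All estimates are uniform in $n$. The force of the solution is
\[
c=\bar c+f,\qquad f=c_0*(\chi-\bar\chi)+\Theta p .
\]
We set
\[
\Lambda(t)=\int_{-1}^t\|f\|\,dt',\qquad h(t)=\frac1P\int_{\R^N}(\bar\chi-\chi)(x,t)\,dx .
\]
Statements about $\chi$, $f$ and $h$ hold for a.e.\ $t$.

\subsection{Barriers for the sheets}
Let $\mathbf n$ be the outward normal of $Y_t$. Fix a smooth unit field $\vartheta$ along $Y_t$ with $\vartheta\cdot\mathbf n\ge3/4$, equal to $\pm e_N$ on the two sheets for small $|t|$. Let $b$ be a function on $\pl U$, small in $C^2$ and Lipschitz in time, which takes the same values on the two sheets. The hypersurface $Y_t+b\vartheta$, with normal $\mathbf n_b$, satisfies
\begin{equation}\label{linear}
V+H-\bar c=(\vartheta\cdot\mathbf n_b)\,b_t+O(\|b(t)\|_{C^2}).
\end{equation}
Let $R_t[b]$ be the closed region which it bounds. For small $|t|$ the part of this region in $Q$ is understood to be $\{|y|\le w+b\}$, which is empty where the sheets have crossed.

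We call $b$ an \emph{upper barrier} if $V\ge c-H$ on $Y_t+b\vartheta$, and a \emph{lower barrier} if $V\le c-H$. Adding $\gamma e^{K(t+1)}$ to an upper barrier, or subtracting it from a lower one, makes the inequality strict with margin $\gamma$. By Lemma \ref{contact}, $E^+_t$ stays in $R_t[b]$ if $b$ is an upper barrier and this is true at the starting time. The corresponding statement for lower barriers holds as long as the sheets stay apart.

By \eqref{linear}, the functions $\pm2e^{K(t+1)}\Lambda(t)$ are barriers while $\Lambda$ is small. On each compact subinterval of $[-1,0)$ they give $\|\chi-\bar\chi\|_{L^1}\le K\Lambda$, hence $\Lambda'\le K\Lambda$. Therefore
\begin{equation}\label{before}
f=0\quad\text{and}\quad\chi=\bar\chi\qquad\text{for }t<0,
\end{equation}
and $\Gam_t$ is the image of $Y_t$ for $t<0$. By (P4), $E^+_0=R_0[0]$, and $E^-_0$ is the complement of its interior. This proves Theorem \ref{main}(i). From now on $0\le t\le T$.

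The variable $m$ measures volume. Let $\mu\ge t$ be small, let $J\subset[0,40\mu]$ contain $0$, and let $Q_J=\{x\in Q\mid m\in J\}$. This set contains the collapsed disc. The definitions of $w_0$ and $s_0$ give
\begin{equation}\label{count}
\int_{Q_J}\bar\chi\,dx=P(|J|-t)+o(\mu),\qquad
\int_{Q_J}|\bar\chi|\,dx=P(|J|+t)+o(\mu).
\end{equation}
Outside the collapsed disc, the set $\{\bar\chi=-1\}$ has volume $O(t^2)$.

\subsection{Barriers for the rims}
A grim reaper of half-width $\pi W/2$ travels with speed $1/W$. The half-width of our layer is about $\pi m'/2$, so a rim should travel with unit speed in the variable $m$. The next lemma shows that it is not faster.

\begin{lem}[Persistence of the Layer]\label{persist}
Let $0<t_1\le\mu$ with $\mu$ small. Let $b$ be a lower barrier on $[0,t_1]$ which vanishes at $t=0$, satisfies $|b_t|\le K$, and depends only on $t$ for $\rho\le2r_0$. Let $F$ be $1$-Lipschitz on $[0,\infty)$, with $m/3-5\mu\le F(m)\le m$. Suppose that, on the sheets,
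\begin{equation}\label{thick}
w+b\ge\frac\pi2(1-\ep)m'+2\mu^3\quad\text{if }m\ge\ep\mu\text{ and }0\le t\le\min\{t_1,F(m)\}.
\end{equation}
Then $u(\cdot,t_1)>0$ on $R_{t_1}[b-\mu^3]$, except possibly at the points of $Q$ where $F(m)\le t_1+10\ep\mu$.
\end{lem}

\begin{proof}
Let $\tilde F$ be a mollification of $F$ with $|\tilde F-F|\le\ep\mu$, $|\tilde F'|\le1$ and $|\tilde F''|\le K/\mu$. Let $\tilde b=b-\mu^4e^{K(t+1)}$, a lower barrier with margin $\mu^4$. Put
\begin{gather*}
\Phi(\rho)=(1-2\ep)\big(\tilde F(m)-3\ep\mu\big),\qquad W=\frac2\pi(w+\tilde b),\\
\xi=\frac{\Phi-t}{(1-\ep)W^2},\qquad Z=e^{-\xi}.
\end{gather*}
Where $0\le t\le\min\{t_1,\Phi\}$, hypothesis \eqref{thick} applies and gives
\[
W\ge\mu^3,\qquad|\Phi'|\le(1-\ep)W .
\]
If in addition $m\le40\mu$, then by \eqref{mprime}
\begin{equation}\label{slow}
W+|DW|+|D^2W|+|D^2\Phi|\le\mu^{3/4},\qquad|W_t|\le K .
\end{equation}
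For $30\mu\le m\le40\mu$ we have $\xi\ge\mu^{-1/2}$. In this range we cut $Z$ off, so that $Z=0$ for $m\ge40\mu$.

Consider the region which equals $R_t[\tilde b]$ outside $Q$ and
\[
\{t\le\Phi,\ |y|\le W\arccos Z\}
\]
inside $Q$. It is disjoint from $E^-$ at $t=0$. We show that it remains so. This proves the lemma, because $F(m)\ge t_1+10\ep\mu$ implies $\Phi-t_1\ge\ep\mu$, and then $Z$ is smaller than any power of $\mu$.

Let $X_0$ be a first contact point. It lies in $Q$ with $m\le40\mu$, because $\tilde b$ is a strict barrier. Let $x_1$ be the radial direction at $X_0$ and put $W_0=W(X_0)$. Let $Z_0$ be obtained from $e^{-\xi}$ by replacing $W$ with $W_0$, and $\Phi$ with its affine approximation at $X_0$. Suppose first that $\xi(X_0)\le\mu^{-1/5}$, so that the cut-off is not active. At $X_0$, the function $\psi_0=\cos(y/W_0)-Z_0$ satisfies
\[
W_0^2\,\pl_t\psi_0=-\frac Z{1-\ep},\qquad
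-W_0^2D^2\psi_0=Z\operatorname{diag}(\alpha^2,0,\dots,0,1),
\]
where $\alpha=\Phi'/((1-\ep)W_0)\in[-1,1]$. Hence, for each unit vector $\nu$ in the $(x_1,y)$-plane,
\begin{equation}\label{frozen}
\pl_t\psi_0-\tr(\Pi_\nu D^2\psi_0)\le-\ep Z/W_0^2 .
\end{equation}

If $Z(X_0)\ge1/2$, take $\psi=\cos(y/W)-Z$. By \eqref{slow}, $\psi_t$ and $D^2\psi$ differ from $\pl_t\psi_0$ and $D^2\psi_0$ by $o(W_0^{-2})$, and $|D\psi|=O(W_0^{-1})$. The vector $D\psi(X_0)$ lies in the $(x_1,y)$-plane. If it vanishes, then $\alpha=o(1)$, and \eqref{frozen} holds for all unit vectors $\nu$ up to $o(W_0^{-2})$. This contradicts Lemma \ref{contact} for $E^-$.

If $Z(X_0)<1/2$, the boundary of the region near $X_0$ is, up to a reflection, the graph of $w+\tilde b-\ell$, where $\ell=W\arcsin Z$. For a graph $y=g$ write
\[
\mathcal Q[g]=g_t-\Delta g+\frac{D^2g(Dg,Dg)}{1+|Dg|^2}-c\sqrt{1+|Dg|^2} .
\]
Put $\ell_0=W_0\arcsin Z_0$ and $\kappa=K\mu^{3/4}(1+\xi)^2Z$. By \eqref{slow}, at $X_0$,
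\[
|D\ell-D\ell_0|\le\kappa,\qquad|\ell_t-\pl_t\ell_0|+|D^2\ell-D^2\ell_0|\le\kappa/W_0 ,
\]
while $|D\ell_0|\le KZ$ and $|D^2\ell_0|\le KZ/W_0$. By \eqref{frozen}, the operator $\mathcal Q$ without its force term takes a value at most $-\ep Z/W_0$ on $-\ell_0$. Using \eqref{slow} once more for the cross terms and the force term, we get
\[
\mathcal Q[w+\tilde b-\ell]\le\mathcal Q[w+\tilde b]-\frac{Z}{W_0}\Big(\ep-K\mu^{3/4}(1+\xi)^2\Big)\le-\mu^4 .
\]

Finally, if $\xi(X_0)>\mu^{-1/5}$, then $\ell$ and its derivatives are smaller than any power of $\mu$, whether or not the cut-off is active. So $\mathcal Q[w+\tilde b-\ell]\le-\mu^4/2$. In both graphical cases we again contradict Lemma \ref{contact}.
\end{proof}

\begin{lem}[Estimate on the Force]\label{force}
For suitable $r_0$ and $T$ we have $|h(t)|\le Ct/q$, $\|f(t)\|_{C^2}\le Kt$ and
\begin{equation}\label{fh}
|f(x,t)-\Theta(h+p)(t)|\le\tfrac12\ep\Theta t\quad\text{for }x\in Q .
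\end{equation}
There are an upper barrier $b^+$ and a lower barrier $b^-$, both $O(t^2)$, such that for $r_0\le\rho\le2r_0$
\begin{equation}\label{sheets}
w+b^\pm=\Big(\frac\pi2-t\Big)m'+\Theta\big(G(m,t)\pm\ep t^2\big)-t^3,
\end{equation}
where
\[
G(m,t)=\frac q3m(m-2t)+\int_0^t(h+p)\,dt' .
\]
\end{lem}

\begin{proof}
Since $\Lambda(0)=0$, the functions $\pm2e^{Kt}\Lambda(t)$ are barriers on $[0,T]$, bounded by $3\Lambda$. Fix $t_1$ and put
\[
\mu=t_1+\sqrt{\Lambda(t_1)/(q\Theta)} .
\]
This is small because $f$ is bounded. Lemma \ref{persist} applies to the lower barrier with $F(m)=m-5\mu$. Indeed, for $m\ge5\mu$ and $t\le t_1$,
\[
\frac{q\Theta}3m(m-2t)-3\Lambda\ge2q\Theta\mu^2 .
\]
Together with the upper barrier, it shows that at time $t_1$ the $L^1$ norm of $\chi-\bar\chi$ outside $Q_{[0,7\mu]}$ is $O(\mu^2)$. By \eqref{count},
\[
\|(\chi-\bar\chi)(t_1)\|_{L^1}\le9P\mu .
\]
Hence $\|f(t_1)\|\le C\Theta\mu$. As $\mu$ increases with $t_1$, we get $\Lambda(t_1)\le C\Theta t_1\mu$, and so $\mu\le Ct_1/q$. This gives the bounds on $h$ and $f$. For $x\in Q$ it also gives
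\[
|f-\Theta(h+p)|\le Cr_0\Theta t/q+O(t^2),
\]
and \eqref{fh} follows by taking $r_0$, and then $T$, small.

Let $\zeta(\rho)\in[0,1]$ be a cut-off function on the sheets, equal to $1$ for $\rho\le2r_0$ and to $0$ near $\rho=3r_0$. Extend it by zero and set
\[
b^\pm=\zeta\,\Theta\Big(\int_0^t(h+p)\,dt'\pm\ep t^2\Big)\pm(1-\zeta)Kt^2 .
\]
For small $r_0$ and $T$ the sheets are so flat that $(1-\vartheta\cdot\mathbf n_b)(|h+p|+2\ep t)\le\ep t/2$ on them. Therefore $\pm\big((\vartheta\cdot\mathbf n_b)b^\pm_t-f\big)\ge\ep\Theta t$ if $K$ is large. The remainder in \eqref{linear} is $O(t^2)$, so $b^\pm$ are barriers.
\end{proof}

We next show that rims are not slower than predicted.

\begin{lem}[Retraction of the Layer]\label{retract}
Let $0<t_1\le T$ and $\tau\in[\ep t_1/3,t_1]$. Let $\rho_*\ge r_0/2$ satisfy $m(\rho_*)\le3t_1$. Suppose that $E^+_t$ does not meet $Q\cap\{\rho=\rho_*\}$ for $\tau-t_1^{3/2}\le t\le\tau$. Then every point of $E^+_{t_1}\cap Q$ satisfies
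\[
t_1\le\tau+|m-m(\rho_*)|+C\ep t_1 .
\]
\end{lem}

\begin{proof}
Since $s_0$ has a positive lower bound for $\rho\le r_0/2$, the barrier $b^+$ shows that $E^+_t$ does not meet $Q\cap\{\rho\le r_0/2\}$ for $t>0$. We may thus work in the part of $Q$ where $\rho\ge r_0/2$ and $m\le10t_1$, and for $t\le t_1$. There the same barrier gives $|y|\le\frac\pi2(m'+t_1)$ on $E^+$. Put $g(\rho)=(1+\ep)(m'+t_1)$ and
\[
\psi=t-\tau-(1+\ep)\Big(\Big|\int_{\rho_*}^\rho g\Big|+g^2\log\cos\frac yg\Big).
\]
By \eqref{mprime}, $g+|g'|+|g''|\le t_1^{7/8}$. On $E^+$ the quantity $\cos(y/g)$ has a positive lower bound depending only on $\ep$, so that
\[
0\le-(1+\ep)g^2\log\cos(y/g)\le t_1^{3/2}.
\]
Hence $\psi<0$ on $E^+$ when $t=0$ and when $m=10t_1$. By hypothesis, $\psi$ does not vanish at any point of $E^+$ with $\rho=\rho_*$.

At any other first zero $\psi$ is smooth. After parabolic rescaling by the value of $g$ there, its first two derivatives are close to those of $t-(1+\ep)(\pm x_1+\log\cos y)$. Consequently
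\[
\psi_t+c|D\psi|-\tr(\Pi_\nu D^2\psi)=-\ep+o(1),\qquad\nu=D\psi/|D\psi|,
\]
contrary to Lemma \ref{contact}. So $\psi<0$ on $E^+$. The conclusion follows, since $|\int_{\rho_*}^\rho g|\le(1+\ep)(|m-m(\rho_*)|+2r_0t_1)$ and $r_0\le\ep$.
\end{proof}

We first apply this with $\rho_*=r_0/2$ and $\tau=\ep t_1$. Using \eqref{count} and the barrier $b^+$, we obtain
\begin{equation}\label{first}
m\ge(1-C\ep)t\ \text{ on }E^+_t\cap Q,\qquad h(t)\ge-C\ep t .
\end{equation}

\subsection{The closing times of the necks}
Let $\tau_k$ be the first time $t\le\min\{a_k,T\}$ at which $G(a_k,t)=2\ep a_k^2$. If there is no such time, put $\tau_k=a_k$. The \emph{lead} gained at the $k$-th neck is
\[
\eta_k=a_k-\tau_k\ge0 .
\]
Since $G(a_k,0)=qa_k^2/3$, the second inequality in \eqref{first} gives
\begin{equation}\label{early}
\tau_k\ge(\tfrac12-Cq^3)a_k\ge\tfrac25a_k .
\end{equation}
If $p=p_n$ and $k\ge n$, then $h+p\ge t/2$ on $[0,a_k]$, and so $G(a_k,t)\ge(q/3-q^2)a_k^2$ there. Thus
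\begin{equation}\label{kick}
\eta_k=0\quad\text{for }k\ge n,\ \text{ if }p=p_n .
\end{equation}

The predicted time at which the layer disappears at the position $m$, and the predicted value of $h$, are
\begin{gather*}
F(m)=\min\Big\{m,\ \inf_{k\ge1}\big(\tau_k+|m-a_k|\big)\Big\},\\
h^*(t)=\big|\{m\ge0\mid F(m)\le t\}\big|-t .
\end{gather*}
The function $F$ is $1$-Lipschitz, and $2m/5\le F(m)\le m$. For $a_{k+1}\le t\le a_k$, the set $\{F\le t\}$ is the union of $[0,t+\max_{j>k}\eta_j]$ and, once $t\ge\tau_k$, the interval with center $a_k$ and radius $t-\tau_k$. Hence $h^*$ is nondecreasing and $2$-Lipschitz, and
\begin{equation}\label{hstar}
h^*(t)=\max_{j>k}\eta_j\le(\tfrac12+Cq^3)a_{k+1}\quad\text{for }a_{k+1}\le t\le\tau_k .
\end{equation}

\begin{prop}[Key Estimate]\label{key}
For $0<t\le T$,
\begin{gather}
F(m)\ge(1-Cq^2)t\quad\text{on }E^+_t\cap Q,\label{alive}\\
|h(t)-h^*(t)|\le Cq^2t .\label{hh}
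\end{gather}
\end{prop}

\begin{proof}
{\it 1. Upper bound on $h$.}
We apply Lemma \ref{persist} to $b^-$ and $F$, with $\mu=t_1$. Let us check \eqref{thick}. It is clear when $m\ge\sqrt\mu$, because $b^-=O(\mu^2)$. When $\ep\mu\le m\le\sqrt\mu$ we use \eqref{sheets} and \eqref{dichotomy}, noting that $t\le F(m)\le m$. If $m'\ge zm$, then $\ep m'$ dominates all the remaining terms, which are $O(m^2)$. If $m=(1+o(1))a_k$, then $t\le\tau_k+o(a_k)$. By the definition of $\tau_k$,
\[
G(m,t)-\ep t^2\ge(\ep-o(1))a_k^2,
\]
which is much larger than $\mu^3$. So the lemma applies, and \eqref{count} gives
\begin{equation}\label{upper}
h(t)\le\big|\{F\le(1+10\ep)t\}\big|-t+o(t)\le h^*(t)+C\ep t .
\end{equation}

\smallskip\noindent{\it 2. A neck which reaches the threshold does close.}
By \eqref{hstar}, \eqref{upper} and the monotonicity and Lipschitz continuity of $h^*$, for every fixed constant $C$ there is $C'$ such that
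\begin{equation}\label{half}
h(t)\le(\tfrac12+C'q)a_{k+1}\quad\text{for }t\le\tau_k+Cq^2a_k .
\end{equation}
Suppose $\eta_k>0$. By \eqref{kick}, $p=0$ for $t\ge\tau_k$. So for $\tau_k\le t\le\tau_k+q^2a_k$,
\[
\pl_tG(a_k,t)=-\tfrac23a_{k+1}+h(t)\le-\tfrac1{10}a_{k+1}.
\]
On the second half of this interval, $G(a_k,t)\le(2q^4-q^3/20)a_k^2<-2\ep a_k^2$. As $m'(\rho_k)=0$, \eqref{sheets} gives $w+b^+<0$ at $\rho=\rho_k$ for those times. Hence $E^+$ has no point in $Q$ there.

\smallskip\noindent{\it 3. Conclusion.}
Fix a point of $E^+_t\cap Q$. By \eqref{first}, it suffices for \eqref{alive} to show that
\[
\tau_k+|m-a_k|\ge(1-Cq^2)t\quad\text{for each }k .
\]
If $\eta_k=0$ or $a_k\le\ep t$, the left side is at least $m-\ep t$, and we use \eqref{first}. If $\tau_k+q^2a_k>t$, we use \eqref{early}. In the remaining case, Step 2 allows us to apply Lemma \ref{retract} with $\rho_*=\rho_k$ and $\tau=\tau_k+q^2a_k$. This proves \eqref{alive}.

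By \eqref{alive}, $\chi(\cdot,t)=0$ on $Q_J$ for $J=\{F<(1-Cq^2)t\}$. The barrier $b^+$ and \eqref{count} give $h\ge h^*-Cq^2t$, which completes the proof of \eqref{hh}.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{No weak solution fattens}
Let $(u,\chi)$ be any weak solution with $p=0$. Let $S$ be the inward normal speed of $Y_t$ at $t=0$. Extend it to a smooth function on $\R^N$ which is positive on $R_0[0]\setminus\Sigma$ and independent of $y$ near $\Sigma$. As $\rho\downarrow r_0$ we have $S=(1+o(1))s$.

\begin{prop}[Lower Bound on the Speed]\label{speed}
If $T$ is small, $0\le t<t+\del\le T$ and $x\in E^+_{t+\del}$, then
\[
\dist(x,E^-_t)\ge\tfrac1{20}\,\del\,S(x)>0 .
\]
\end{prop}

\begin{proof}
Let $\mathcal N$ be a small neighborhood of $\Sigma$, chosen before $T$. We first claim that, for $x\in E^+_{t+\del}$,
\begin{equation}\label{dominate}
t+\del\le KS(x),\qquad f(x,t')\le\tfrac45S(x)\quad\text{for a.e.\ }t'\le t+\del .
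\end{equation}
Outside $\mathcal N$ this is clear, because $S$ has a positive lower bound there and $f=O(T)$. In $\mathcal N$, \eqref{first} gives $m\ge(t+\del)/2$, which implies the first inequality. For the second we use \eqref{dichotomy}. If $m'\ge zm$, then $S\ge zm/2$ while $|f|\le Km$, and $z$ is large in $\mathcal N$. If $m=(1+o(1))a_k$, then \eqref{alive} gives $t+\del\le\tau_k+Cq^2a_k$. By \eqref{fh} and \eqref{half},
\[
f\le(\tfrac12+Cq)\Theta a_{k+1},\quad\text{whereas}\quad S\ge(\tfrac23-o(1))\Theta a_{k+1}.
\]
This proves \eqref{dominate}.

Fix $\del$ and put
\[
e(x,t)=\del\,S(x)\Big(\frac9{10}-\sqrt{t+\del}\Big)-\int_t^{t+\del}f(x,t')\,dt' .
\]
By \eqref{dominate} and Lemma \ref{force}, $\del S/20\le e\le K\del S$ on $E^+_{t+\del}$. We prove that $\dist(x,E^-_t)>e(x,t)$ there.

Let $t=0$. Outside $\mathcal N$, the barrier $b^+$ gives $\dist(x,E^-_0)\ge\del S(x)-O(\del^2)$, which suffices. In $\mathcal N$, \eqref{sheets} and \eqref{fh} give
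\[
w_0-|y|\ge\del s-\int_0^\del f\,dt'-2\ep\Theta\del^2 .
\]
Here $s\ge q\Theta\del/3$, so the last term is at most $6q^3\del s$. Since $Dw_0=o(1)$, the distance to $E^-_0=\{|y|\ge w_0\}$ is at least $(1-o(1))(w_0-|y|)$. It therefore exceeds $e(x,0)$.

At a first point of equality, apply Lemma \ref{distance} with $u'=u(\cdot,\cdot+\del)$ and $v=0$. The terms containing $f$ cancel, and we find
\[
e_t+c(x,t+\del)-c(x,t)=-\frac{\del S}{2\sqrt{t+\del}}+\bar c(x,t+\del)-\bar c(x,t).
\]
In $\mathcal N$, \eqref{mprime}, \eqref{cbar}, \eqref{dominate} and Lemma \ref{force} show that, up to time $t+\del$,
\[
|DS|+|D^2S|+|Df|+|D^2f|+|\bar c_t|\le Kz^6S .
\]
Moreover $z\le K|\log(t+\del)|$, because $m\ge(t+\del)/2$. Outside $\mathcal N$ the same quantities are at most $KS$. In both cases
\[
\mathcal R+|\bar c(x,t+\del)-\bar c(x,t)|\le K\del S\,|\log(t+\del)|^{12}.
\]
For small $T$ this is negligible compared with $\del S/\sqrt{t+\del}$, which contradicts Lemma \ref{distance}.
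\end{proof}

Proposition \ref{speed} and the strict shrinking of $Y_t$ for $t\le0$ show that $E^+_{t'}\cap E^-_t=\emptyset$ whenever $t<t'$. So each $x$ lies on $\Gam_t$ for at most one $t$. The compact set $\Gam$ is therefore the graph of a continuous function $\mathcal T$, and $|\Gam|=0$. By Lemma \ref{phases}, $|\Gam_t|=0$ for every $t$.

Locally outside $\Sigma$, the speed has a positive lower bound: for $t\ge0$ by Proposition \ref{speed}, and for $t\le0$ by construction. Hence $\mathcal T$ is locally Lipschitz there. This proves Theorem \ref{main}(ii).

\subsection{Two solutions}
Let $(u_n,\chi_n)$ be a weak solution for $p=p_n$, which exists by Remark \ref{approx}. Write $y_k=\eta_k/a_k$ for its relative leads. Let $k<n$ and $2a_k\le T$. By \eqref{hstar} and \eqref{hh},
\[
\int_0^t(h+p)\,dt'=t\,\eta_{k+1}+\text{error}\quad\text{for }a_{k+1}\le t\le\tau_k,
\]
with an error at most $Cq^2a_k^2$. Therefore, for these $t$,
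\begin{equation}\label{recursion}
\Big|\frac{G(a_k,t)}{qa_k^2}-\frac13+\Big(\frac23-y_{k+1}\Big)\frac t{a_k}\Big|\le Cq .
\end{equation}
This is the precise form of \eqref{map}. It has two consequences when $q$ is small.
\begin{itemize}
\item If $y_{k+1}=0$, then $G(a_k,\tau_k)\ge0$ forces $\tau_k\le(\frac12+Cq)a_k$. Thus $y_k\ge\frac25$.
\item If $y_{k+1}\ge\frac25$, then $G(a_k,\tau_k)\ge(\frac1{15}-Cq)qa_k^2>2\ep a_k^2$. Thus $y_k=0$.
\end{itemize}
By \eqref{kick}, $y_n=0$. Hence $y_k=0$ if $n-k$ is even, and $y_k\ge\frac25$ if $n-k$ is odd. On $[a_k,2a_k]$, \eqref{hstar} and \eqref{hh} now give
\begin{equation}\label{parity}
h\le\tfrac1{10}a_k\ \text{ if }n-k\text{ is even},\qquad h\ge\tfrac3{10}a_k\ \text{ if }n-k\text{ is odd}.
\end{equation}

Let $n\to\infty$, once along even and once along odd integers. By Remark \ref{approx} we obtain two weak solutions $(u^0,\chi^0)$ and $(u^1,\chi^1)$ for the stress $c_1$. The inequalities \eqref{parity} are preserved under weak-$*$ convergence of $\chi_n$. So $\chi^0$ and $\chi^1$ differ on every interval $[a_k,2a_k]\subset[0,T]$. Both solutions are classical, and hence $u^0\ne u^1$ on every interval $[0,T']$.

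\subsection{A continuum of solutions}
We use Kneser's connectedness argument for ordinary differential equations. Choose a point $X$ with time at most $T'$ such that $u^0(X)\neq u^1(X)$. In the notation of Remark \ref{approx}, $u^i$ solves the $j$-th approximate problem with
\[
r^i_j=c_0*\big(\chi^i-\theta_j(u^i)\big).
\]
Since $u^i$ is classical, $r^i_j\to0$ in $L^1(-1,T;L^\infty)$. The solution with $r_j=(1-\lambda)r^0_j+\lambda r^1_j$ depends continuously on $\lambda\in[0,1]$. It can therefore be given any prescribed value at $X$ between $u^0(X)$ and $u^1(X)$. Letting $j\to\infty$, we obtain a weak solution with that value.

All these solutions are classical by (ii). A classical solution is determined up to time $T'$ by its front up to time $T'$, since the front determines $\chi$ and then the force. So different values give different fronts. This proves (iii) and completes the proof of Theorem \ref{main}.\qed

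\section{Applications}

We return to the initial time $0$. A positive coefficient in front of the curvature can be removed by rescaling time, so the results below hold for any line tension.

\subsection{Dislocation dynamics}
The Peierls--Nabarro kernel of \cite{AHLM} is given, up to a positive factor, by
\[
\widehat{c_0}(\xi)=-\frac{\xi_1^2+(1-\nu)^{-1}\xi_2^2}{|\xi|}\,e^{-\zeta|\xi|},\qquad\xi\in\R^2,
\]
where $\nu<1$ is the Poisson ratio and $\zeta>0$ is the size of the core. It satisfies (H1), and $c_0(0)<0$ because $\widehat{c_0}\le0$. The same argument applies to every nonzero kernel satisfying (H1) whose Fourier transform is integrable and nonpositive.

\begin{cor}
For the Peierls--Nabarro kernel and any smooth dislocation loop, there is a smooth applied stress under which the loop has a continuum of evolutions, none of which fattens. Outside two points, each of them is a Lipschitz surface in space-time.
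\end{cor}

\subsection{Volume-dependent velocities}
A negative constant kernel satisfies (H1). Theorems \ref{unique} and \ref{main} therefore apply in every dimension to
\[
V=-H-\beta|\Om_t|+c_1(x,t),\qquad\beta>0,
\]
which is a forced version of the model of \cite{CHL}.

\subsection{Collisions at nonzero speed}
In Theorem \ref{main}, the sheets meet at positive speed everywhere except on $\Sigma$. Without this exception there would be uniqueness.

\begin{cor}[Uniqueness past a Collision]\label{collision}
Let $(u,\chi)$ be a weak solution of \eqref{nonlocal} and let $0<t_0<T$. Suppose that its fronts for $t<t_0$ are smooth hypersurfaces bounding $\{u>0\}$, parametrized by immersions which are $C^1$ in all variables up to $t=t_0$. Suppose that each multiple point at time $t_0$ lies on exactly two sheets, with opposite normals. If their velocities satisfy $V_1+V_2<0$ at all these points, or $V_1+V_2>0$ at all of them, then $(u,\chi)$ is classical and is the only weak solution on $[0,t_0+\theta]$ for some $\theta>0$.
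\end{cor}

\begin{proof}
By exchanging the phases it suffices to treat the first case. A partition of unity gives a smooth field $v$ and $\eta>0$ such that $v\cdot\mathbf n-V\ge2\eta$ on $\Gam_t$ for $t\le t_0$ close to $t_0$. Following the integral curves of $v$ backward in time, we get
\begin{equation}\label{cone}
\dist\big(x-\del v(x),E^-_t\big)>\eta\del\quad\text{for }x\in E^+_{t+\del},
\end{equation}
when $\del$ is small and $t+\del\le t_0$ is close to $t_0$.

Since $|\Gam_{t_0}|=0$, the force $c$ is continuous at time $t_0$. For $t\ge t_0-\del$ put
\[
e(x,t)=\eta\del-K\del(t+\del-t_0)-\int_t^{t+\del}\big(c(x,s)-c(x,t_0)\big)\,ds-\frac{\eta\del}4 .
\]
Then $e_t+c(x,t+\del)-c(x,t)=-K\del$. For $t\le t_0+\theta$ with $\theta$ small, we have $\eta\del/2\le e\le\eta\del$. Also $\mathcal R\le C\del$ for the field $-\del v$, with $C$ independent of $K$. For large $K$, Lemma \ref{distance} shows that \eqref{cone} persists up to $t_0+\theta$, with $\eta\del/2$ on the right.

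Thus, near each point of $\Gam$, translating a point of $E^+$ by a short vector of an open cone with axis $(-v,-1)$ gives a point of $\{u>0\}$. The opposite translations then take $E^-$ into $\{u<0\}$. So $\Gam$ is a Lipschitz graph separating the two phases, and Theorem \ref{unique} applies.
\end{proof}

\begin{rem}
The stress in Theorem \ref{main} depends on time and is not real analytic. We do not know whether classical solutions are unique for analytic data, in particular for volume-dependent velocities with a constant stress. Our arguments do not cover the FitzHugh--Nagumo system of \cite{GGI,SS}, whose nonlocal term involves the heat kernel.
\end{rem}

\section{Appendix}

\begin{proof}[Proof of Lemmas \ref{contact} and \ref{distance}]
Assume first that the forces are continuous and that $\psi$, $e$ are $C^1$ in time. The indicator function of any closed superlevel set of $u$ is a viscosity subsolution \cite{BSS}, and the subsolution inequality remains valid at the terminal time $t_0$. In Lemma \ref{contact}, the function $\ind_{E^+}+\psi$ has a local maximum at $X_0$. The conclusion is the subsolution inequality for the test function $-\psi$.

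In Lemma \ref{distance}, let $\tilde x_0$ be a point of $\{u(\cdot,t_0)\le0\}$ nearest to $x_0+v(x_0)$. The function
\[
\ind_{\{u'\ge0\}}(x,t)+\ind_{\{u\le0\}}(\tilde x,t)-\varphi,\qquad\varphi=|x+v(x)-\tilde x|-e(x,t),
\]
has a local maximum at $(x_0,\tilde x_0,t_0)$. Its first two terms are subsolutions, with forces $c'$ and $-c$. Let $\nu$ be the unit vector in the direction of $x_0+v(x_0)-\tilde x_0$, and put $\sigma=|Dv|+|De|$. Then $D_{\tilde x}\varphi=-\nu$ and $|D_x\varphi-\nu|\le\sigma$. Choose orthonormal bases $(\xi_i)$ of $(D_x\varphi)^\perp$ and $(\tilde\xi_i)$ of $\nu^\perp$ with $|\xi_i-\tilde\xi_i|\le C\sigma$. The theorem of sums \cite[Theorem 8.3]{CIL} gives
\[
-e_t\le\sum_iD^2\varphi\big[(\xi_i,\tilde\xi_i),(\xi_i,\tilde\xi_i)\big]+c'(x_0,t_0)|D_x\varphi|-c(\tilde x_0,t_0).
\]
The sum is at most $C(\sigma^2/e+|D^2v|+|D^2e|)$. The last two terms are at most $(c'-c)(X_0)+C(\sigma+|v|+e)$. Since $\sigma\le e+\sigma^2/e$, the conclusion follows.

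In general, replace $c$, $c'$, $\psi$, $e$ by their averages over $[t-1/j,t]$. By (P3) the solutions $u_j$ converge uniformly to $u$. If $\|u_j-u\|_\infty<\gamma_j\to0$, the sets $\{u_j\ge-\gamma_j\}$ contain $E^+$ and converge to it. The same applies to the other phases. Make the maximum strict by subtracting $|x-x_0|^4+(t-t_0)^2$, and also $|\tilde x-\tilde x_0|^4$ in Lemma \ref{distance}. The approximate problems then have maximum points converging to the given one, and the preceding computations apply at those points. The averages of $\psi_t+c|D\psi|$ and of $e_t+c'-c$ are asymptotically bounded above by their essential upper limits at $X_0$. All other terms are continuous, so we may let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{phases}]
This is an energy estimate of the kind introduced by Evans and Spruck. For a smooth force, consider the regularized equation of \cite{ES},
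\[
v_t=W\Big(\Div\frac{Dv}W+c\Big),\qquad W=\sqrt{\gamma^2+|Dv|^2},
\]
and the weight $\omega=\exp(-\sqrt{1+|x|^2})$. Integration by parts gives
\begin{align*}
\frac d{dt}\int\omega W
&\le-\int\omega\frac{v_t^2}W+(1+\|c(t)\|)\int\omega|v_t|\\
&\le-\frac12\int\omega\frac{v_t^2}W+C\int\omega W .
\end{align*}
By the Gronwall and Cauchy--Schwarz inequalities,
\[
\int\omega\,|v(x,t)-v(x,s)|\,dx\le C|t-s|^{1/2}\int\omega\,W(x,0)\,dx .
\]
This estimate passes to the limit $\gamma\to0$, and then to general forces by (P3).

By (P1) we may assume that $u_0$ is smooth, with $Du_0\neq0$ on $\pl U$. Let $\theta$ be a smooth nondecreasing function which rises from $0$ to $1$ in a short interval near the origin. Then $\theta(u)$ is the solution with initial value $\theta(u_0)$. By the coarea formula, $\int|D\theta(u_0)|$ is bounded independently of $\theta$. Apply the estimate to $\theta(u)$, and let $\theta$ tend to $\ind_{(0,\infty)}$ and to $\ind_{[0,\infty)}$. Since the phases stay in a fixed ball, both indicator functions are $\frac12$-H\"older in time with values in $L^1$.
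\end{proof}

\end{document}
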